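\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\gp}{\varphi}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\simn}{\stackrel{n\to\infty}{\sim}}

\title[The local limit theorem with no moments]{A short proof of the local limit theorem for renewals with no moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sums $\tau_k$ of $k$ i.i.d.\ positive integer variables with $\bP(\tau_1=n)=\gp(n)n^{-1}$, where $\gp(\cdot)$ is slowly varying. Alexander and Berger showed that $\bP(\tau_k=n)$ is asymptotic to $k\bP(\tau_1=n)\bP(\tau_1\leq n)^k$ when $k\gp(n)\to0$, and is at most a constant multiple of this quantity for all $k$. We obtain both statements by expanding the square $\tau_k^2$ on the event $\{\tau_k=n\}$. The proof needs no exponential moment inequality and no decomposition according to the size of the largest summand. It also gives explicit error bounds, which can be summed over $k$ to yield Nagaev's renewal theorem.
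\end{abstract}

\maketitle

\section{Introduction}

Let $\tau=\{0=\tau_0,\tau_1,\tau_2,\dots\}$ be a renewal process on the integers. We suppose that it is recurrent, meaning $\bP(\tau_1<\infty)=1$, and that for some positive slowly varying function $\gp(\cdot)$,
\begin{equation}\label{eq:law}
  \bP(\tau_1=n)=\gp(n)\,n^{-1},\qquad n\geq1 .
\end{equation}
This is the endpoint $\alpha=0$ of the family of laws $\gp(n)n^{-(1+\alpha)}$. All moments of $\tau_1$ of positive order are infinite, and there is no stable limit to compare $\tau_k$ with. The standard example comes from the visits of planar simple random walk to its starting point, where $\gp(n)\sim\pi/(\log n)^2$, see \cite{JP}.

\smallskip
The study of such sums goes back to Darling \cite{Dar}, who found their limit law under a nonlinear normalization. Large deviations for $\bP(\tau_k>n)$ were obtained by Nagaev and Wachtel \cite{NW}. Writing $r_n:=\bP(\tau_1>n)$, Nagaev \cite{Nag} established the strong renewal theorem
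\begin{equation}\label{eq:renewal}
  \bP(n\in\tau)\simn r_n^{-2}\,\bP(\tau_1=n).
\end{equation}

\subsection{Local limit and renewal theorems}

For $\alpha\in(0,1)$, Doney \cite[Thm.~A]{Don} showed that $\bP(\tau_k=n)\sim k\bP(\tau_1=n)$ when $kr_n\to0$. The result for $\alpha=0$ is the main theorem of Alexander and Berger \cite[Thm.~1.1]{AB}. It reaches further, since
\begin{equation}\label{eq:phir}
  \gp(n)=o(r_n)\quad\text{as } n\to\infty .
\end{equation}
(Indeed $r_n\geq\bP(n<\tau_1\leq An)\sim\gp(n)\log A$ for every $A>1$.) Our purpose is to give a short proof of their theorem, which we now state.

\begin{theorem}[Alexander and Berger]\label{thm:main}
Let $\tau$ be a recurrent renewal satisfying \eqref{eq:law}. Then
\begin{equation}\label{eq:local}
  \bP(\tau_k=n)\simn k\bP(\tau_1=n)(1-r_n)^k ,
\end{equation}
uniformly over $k\geq 1$ with $k\gp(n)\to0$. Moreover, there is a constant $c_1$ such that, for all large $n$ and every $k\geq1$,
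\begin{equation}\label{eq:uniform}
  \bP(\tau_k=n)\leq c_1\,k\bP(\tau_1=n)(1-r_n)^k .
\end{equation}
\end{theorem}

The proof, in Section \ref{sec:proof}, shows that one can take $c_1=5$. It also gives a quantitative form of \eqref{eq:local}: there are $\delta_n\to0$ and $n_0$ such that
\begin{equation}\label{eq:quant}
  \left|\frac{\bP(\tau_k=n)}{k\bP(\tau_1=n)(1-r_n)^{k-1}}-1\right|\leq\delta_n+2k\gp(n)
  \qquad\text{for all } n\geq n_0,\ k\geq1 .
\end{equation}

\medskip
It was observed in \cite{AB} that Theorem \ref{thm:main} implies \eqref{eq:renewal}. With \eqref{eq:quant} this deduction is a single summation. Since $\sum_{k\geq1}k(1-r_n)^{k-1}=r_n^{-2}$ and $\sum_{k\geq1}k^2(1-r_n)^{k-1}\leq2r_n^{-3}$, we get for $n\geq n_0$
\[
  \left|\frac{r_n^2\,\bP(n\in\tau)}{\bP(\tau_1=n)}-1\right|\leq\delta_n+\frac{4\gp(n)}{r_n},
\]
and the right side tends to $0$ by \eqref{eq:phir}.

\subsection{The method, and related work}

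The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{AB}. It splits $\{\tau_k=n\}$ according to the size of the largest gap $\tau_i-\tau_{i-1}$, and controls the other gaps by a Fuk--Nagaev inequality. For \eqref{eq:local} three ranges of sizes are treated, one of them cut into dyadic scales. For \eqref{eq:uniform} a second dyadic decomposition is made, with four cases. Caravenna, Sun and Zygouras \cite[Prop.~1.5]{CSZ} later proved a version of \eqref{eq:uniform} with an extra decaying factor, for truncated laws with $\gp$ asymptotically constant; we do not consider that refinement.

Our starting point is the classical size-biasing identity, obtained by writing $n$ as the sum of the gaps:
\[
  n\bP(\tau_k=n)=k\sum_{j=1}^n\gp(j)\,\bP(\tau_{k-1}=n-j).
\]
Its compound Poisson analogue is a basic tool for local limit theorems in \cite{ABT}. As it stands the identity does not give \eqref{eq:uniform}, because the weight $\gp(j)$ is much larger for small $j$ than for $j=n$. The remedy is to multiply by $n^2$ instead of $n$. The weights that then appear are $j\gp(j)$ and the convolution $\gp*\gp$. Both grow roughly linearly, so we can afford to bound them by their maxima over $[1,n]$, and no local information on the remaining gaps is needed.

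Multiplying by $n^2$ amounts to differentiating a generating function twice, and differentiation is a familiar device in such problems. In particular, Melbourne and Terhesiu \cite{MT} use the smoothness of the characteristic function, in place of Fuk--Nagaev inequalities, to prove local large deviation bounds for $\alpha\in(0,1)\cup(1,2]$. We share with \cite{AB} two elementary ingredients: a truncated first moment for the lower bound, and the remark that a sum not exceeding $n$ has at most one term larger than $n/2$. No result of \cite{AB} is used.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We set
\[
  G_i:=\tau_i-\tau_{i-1},\qquad M_k:=\max_{1\leq i\leq k}G_i\quad(M_0:=0),\qquad F_n:=1-r_n .
\]
Note that $F_n\to1$, and that for all $k\geq0$
\begin{equation}\label{eq:trivial}
  \bP(\tau_k\leq n)\leq\bP(M_k\leq n)=F_n^k .
\end{equation}

We need only textbook properties of slow variation. The uniform convergence theorem \cite[Thms.~1.2.1 and 1.5.2]{BGT}, applied to $\gp(x)$ and to $x\gp(x)$, gives
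\begin{gather}
  q_n:=\bP(n/2<\tau_1\leq n)\simn\gp(n)\log2, \label{eq:q}\\
  \delta_n:=\max_{1\leq j\leq n}\frac{|j\gp(j)-j\gp(n)|}{n\gp(n)}\stackrel{n\to\infty}{\longrightarrow}0. \label{eq:delta}
\end{gather}
Karamata's theorem \cite[Prop.~1.5.8]{BGT}, applied to $\gp$ and to $\gp^2$, gives
\begin{equation}\label{eq:karamata}
  \sum_{j=1}^n\gp(j)\simn n\gp(n),\qquad \sum_{j=1}^n\gp(j)^2\simn n\gp(n)^2 .
\end{equation}
Below, ``$n$ large'' always refers to a threshold that does not depend on $k$.

\smallskip
On the event $\{\tau_k=n\}$ we have $n^2=\sum_iG_i^2+\sum_{i\neq j}G_iG_j$, with indices running from $1$ to $k$. Since the gaps are i.i.d.,
\[
  n^2\,\bP(\tau_k=n)=k\,\bE[G_k^2\,;\tau_k=n]+k(k-1)\,\bE[G_{k-1}G_k\,;\tau_k=n],
\]
the last term being absent when $k=1$. We rewrite this as
\begin{equation}\label{eq:identity}
  \frac{\bP(\tau_k=n)}{k\bP(\tau_1=n)F_n^{k-1}}=D_{k,n}+C_{k,n},
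\end{equation}
where the \emph{diagonal term} and the \emph{cross term} are
\[
  D_{k,n}:=\frac{\bE[G_k^2\,;\tau_k=n]}{n\gp(n)F_n^{k-1}},\qquad
  C_{k,n}:=\frac{(k-1)\,\bE[G_{k-1}G_k\,;\tau_k=n]}{n\gp(n)F_n^{k-1}},
\]
with $C_{1,n}:=0$.

\subsection{Proof of the local limit result \eqref{eq:local}}

We estimate the two terms in turn.

\medskip
{\bf Step 1: the diagonal term.} We show that for $n$ large and all $k\geq1$,
\begin{equation}\label{eq:diag}
  1-\delta_n-2k\gp(n)\leq D_{k,n}\leq1+\delta_n .
\end{equation}
By \eqref{eq:law},
\[
  \bE[G_k^2\,;\tau_k=n]=\sum_{j=1}^nj\gp(j)\,\bP(\tau_{k-1}=n-j).
\]
By \eqref{eq:delta} and \eqref{eq:trivial}, replacing $j\gp(j)$ with $j\gp(n)$ changes this sum by at most $\delta_n\,n\gp(n)F_n^{k-1}$. Hence
\[
  \left|D_{k,n}-\frac{\bE[(n-\tau_{k-1})_+]}{nF_n^{k-1}}\right|\leq\delta_n .
\]
The fraction is at most $1$, by \eqref{eq:trivial}. On the other hand,
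\[
  \bE[(n-\tau_{k-1})_+]\geq\bE[n-\tau_{k-1}\,;M_{k-1}\leq n]
  =nF_n^{k-1}-(k-1)F_n^{k-2}\sum_{j=1}^n\gp(j),
\]
so by \eqref{eq:karamata} the fraction is at least $1-2k\gp(n)$ for $n$ large. This proves \eqref{eq:diag}.

\medskip
{\bf Step 2: the cross term.} Let $k\geq2$. Summing over the value $m$ of $G_{k-1}+G_k$, we have
\[
  \bE[G_{k-1}G_k\,;\tau_k=n]=\sum_{m=2}^n\bP(\tau_{k-2}=n-m)\sum_{j=1}^{m-1}\gp(j)\gp(m-j).
\]
By the Cauchy--Schwarz inequality, the inner sum is at most $\sum_{j=1}^n\gp(j)^2$ for every $m\leq n$. Therefore
\begin{equation}\label{eq:cross}
  0\leq C_{k,n}\leq\frac{(k-1)\,\bP(\tau_{k-2}\leq n)}{F_n^{k-1}}\cdot\frac{\sum_{j=1}^n\gp(j)^2}{n\gp(n)} .
\end{equation}
With \eqref{eq:trivial} and \eqref{eq:karamata}, this gives $0\leq C_{k,n}\leq2k\gp(n)$ for $n$ large.

\medskip
Inserting the two steps in \eqref{eq:identity} gives \eqref{eq:quant}, and \eqref{eq:local} follows since $F_n\to1$.\qed

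\subsection{Proof of the uniform bound \eqref{eq:uniform}}

In view of \eqref{eq:diag}, it remains to bound the right side of \eqref{eq:cross} uniformly in $k$. This is done by a counting argument.

\begin{lemma}\label{lem:count}
For all $n,\ell\geq1$ we have $\ell\,q_n\,\bP(\tau_{\ell-1}\leq n)\leq2F_n^\ell$.
\end{lemma}

\begin{proof}
For $1\leq i\leq\ell$ let
\[
  A_i:=\{n/2<G_i\leq n\}\cap\{\tau_\ell-G_i\leq n\}.
\]
Each $A_i$ has probability $q_n\bP(\tau_{\ell-1}\leq n)$ and is contained in $\{M_\ell\leq n\}$. No three of these events occur together: if $i,j,m$ are distinct and $A_j,A_m$ occur, then $\tau_\ell-G_i\geq G_j+G_m>n$, so $A_i$ fails. Thus $\sum_{i=1}^\ell\ind_{A_i}\leq2\cdot\ind_{\{M_\ell\leq n\}}$, and we take expectations.
\end{proof}

We apply Lemma \ref{lem:count} with $\ell=k-1$ in \eqref{eq:cross}, and then use \eqref{eq:q} and \eqref{eq:karamata}:
\[
  \sup_{k\geq1}C_{k,n}\leq\frac{2}{q_n}\cdot\frac{\sum_{j=1}^n\gp(j)^2}{n\gp(n)}
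  \stackrel{n\to\infty}{\longrightarrow}\frac{2}{\log2}<3 .
\]
By \eqref{eq:identity} and \eqref{eq:diag}, for $n$ large and all $k\geq1$ we then have
\[
  \bP(\tau_k=n)\leq(4+\delta_n)\,k\bP(\tau_1=n)F_n^{k-1}\leq5\,k\bP(\tau_1=n)F_n^k ,
\]
which is \eqref{eq:uniform}.\qed

\end{document}
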